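# Transport Properties of the Classical-Spin Kondo Lattice Model in Finite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kondo lattice model with classical localized spins is studied on the hypercubic lattice of finite dimension $D$. For any temperature, coupling and magnetic field, it is proved that a site-diagonal self-energy without vertex corrections gives the averaged Green's function and the Kubo conductivity at finite broadening up to $O(1/D)$, uniformly in the system size. Above a temperature which stays bounded at strong coupling, the uniform solution of the $D=\infty$ equations is shown to be unique and to give the magnetoresistance curve with the same accuracy. The magnetoresistance coefficient of this solution is expressed through the zero-field Green's function for arbitrary coupling and band shape.

---

Doped manganese perovskites such as La$_{1-x}$Sr$_x$MnO$_3$ have become a standard testing ground for theories of incoherent metals. Near the Curie temperature $T_{\rm c}$ their resistivity is large, and it falls steeply when the Mn spins are aligned. For a small reduced magnetization $M$, the data follow [1]

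$$\rho/\rho_0=1-CM^2,\tag{1}$$

with $C$ as large as 4.

The simplest model of this effect is the Kondo lattice model (KLM) with ferromagnetic Hund's coupling, for which Kubo and Ohata [2] found $C=1$. Furukawa [3] solved the KLM for classical spins in infinite dimensions, and showed that $C$ is enhanced at strong coupling. He later obtained a closed form for the Lorentzian density of states at infinite coupling [4]. Other bands have been treated within the same dynamical mean-field theory (DMFT), and the results depend considerably on the band shape [5–8]. Quantum spins have also been included [6,9].

These calculations discard the nonlocal self-energy, the vertex corrections, and the short-range spin correlations emphasized by Millis *et al.* [10]. The justification is power counting in $1/D$, diagram by diagram [11,12], supported by cluster simulations [5]. Neither bounds the total error. Rigorous results exist for other problems: the coherent potential approximation for freely independent disorder [13], the solvability of DMFT equations with an approximate impurity solver [14], and the mean-field dynamics of lattice bosons at large $D$ [15]. We know of no error bound for the KLM in thermal equilibrium, where the spin distribution is itself generated by the electrons.

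In this paper we prove such bounds at finite $D$, without expanding in the coupling. We first show that the self-energy is local and the vertex corrections vanish up to $O(1/D)$ at all temperatures, eq. (I). We then bound the error of the uniform solution by the inhomogeneity of the spin distribution, eq. (II). At sufficiently high temperature we control this inhomogeneity as well, and obtain the theory of ref. [3] with an error $O(1/D)$, eq. (III). Finally we calculate $C$.

We take a periodic hypercubic lattice with side $L\ge3$ and $N=L^D$ sites, and

$$\mathcal H=\sum_{ij,\sigma}K_{ij}c^\dagger_{i\sigma}c_{j\sigma}-J\sum_i\vec\sigma_i\cdot\vec m_i-H\sum_i m_i^z,\qquad|\vec m_i|=1.\tag{2}$$

Here $K_{ij}=-\tau=-t/\sqrt{2D}$ for nearest neighbors, and $t\equiv1$ is the unit of energy. For given spins, the one-body matrix is $h=K+V$, with $V_i=V(\vec m_i)=-J\vec m_i\cdot\vec\sigma$. We write $\langle\cdots\rangle$ for the exact thermal average, whose weight is $\det(1+e^{-\beta(h-\mu)})\,e^{\beta H\sum_im_i^z}$ with $\beta=1/T$.

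The Green's function is $G(z)=(z-h)^{-1}$, with $\eta={\rm Im}\,z>0$. All functions of $z$ are extended to the lower half-plane by taking adjoints. The Matsubara points are $z_l=\mu+i\omega_l$, where $\omega_l=(2l+1)\pi T$ and $l\ge0$. The conductivity at broadening $\eta$ is

$$\sigma(\omega)=\sigma_0\int dE\,\frac{f(E)-f(E+\omega)}{\omega}\,\frac1N\big\langle{\rm Tr}\,v\mathcal A(E)v\mathcal A(E+\omega)\big\rangle .\tag{3}$$

Here $\mathcal A(E)=-{\rm Im}\,G(E+i\eta)/\pi$, ${\rm Im}X=(X-X^\dagger)/2i$, and $f$ is the Fermi function. The hopping matrix $v$ along the first axis has eigenvalues $v_k=2\sin k_1$, and $\sigma_0$ contains the factor $\tau^2$.

We denote the operator norm by $\|X\|$. For $2\times2$ matrices, $|X|$ is the Frobenius norm and $\|X\|_2=\langle|X|^2\rangle^{1/2}$. The letter $c$ stands for a bound of the form

$$c=c_0\lambda^p,\qquad\lambda=(1+|z|)/\eta,$$

where $p$ is a numerical constant and $c_0$ depends only on $J$, $T$ and $\mu$. Both may change from line to line. Thus $c$ is independent of $D$, $L$ and $H$, and it is bounded uniformly over the points $z_l$. In bounds on $\sigma(\omega)$, $\lambda$ means $(1+|\omega|)/\eta$.

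Let us first collect the properties of the single-site model. We call a $2\times2$ matrix $\Delta$ admissible if ${\rm Im}\,\Delta\le0$ and $\|\Delta\|\le1/\eta$. For admissible $\Delta$ and a distribution $P$ of one spin, we define

$$g(\vec m)=(z-\Delta-V(\vec m))^{-1},\qquad\mathcal G=\langle g\rangle_P,\qquad\Sigma[\Delta,P]=z-\Delta-\mathcal G^{-1}.\tag{4}$$

The thermal distribution of the spin in the field $\Delta(z_l)$ is

$$P[\Delta]\propto e^{\beta Hm^z+\varphi(\vec m)},\qquad\varphi=\sum_l\log\big|\det\big(g(\vec m;z_l)^{-1}/\omega_l\big)\big|^2,\tag{5}$$

where the terms of the sum are $O(\omega_l^{-2})$.

Put $B=\eta-{\rm Im}\,\Delta\ge\eta$. From ${\rm Im}\,g^{-1}=B$ and $-{\rm Im}\,\mathcal G=\langle gBg^\dagger\rangle_P$ we have

$$\|g\|,\|\mathcal G\|\le\frac1\eta,\qquad\|g^{-1}\|,\|\mathcal G^{-1}\|\le c\eta,\qquad\Big\|g+\frac i{2\eta}\Big\|\le\frac1{2\eta}.\tag{6}$$

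The last bound is equivalent to $\|(g^{-1}-2i\eta)\xi\|\le\|g^{-1}\xi\|$ for all $\xi$.

The matrices $w=\mathcal G^{-1}g-1$ and $\tilde w=g\mathcal G^{-1}-1$ have zero mean. Direct substitution gives

$$\langle(V-\Sigma)g\rangle_P=0,\qquad-{\rm Im}\,\Sigma=\langle wBw^\dagger\rangle_P=\langle\tilde w^\dagger B\tilde w\rangle_P,\tag{7}$$

$$\Sigma[\Delta,P]-\Sigma[\Delta',P]=\langle w(\Delta-\Delta')\tilde w'\rangle_P.\tag{8}$$

In particular ${\rm Im}\,\Sigma\le0$ and $\Sigma=\langle Vg\rangle_P\,\mathcal G^{-1}$. By (6), $\Sigma$ and its first two derivatives in $(\Delta,P)$ are bounded by $c$, where $P$ is measured in the $L^1$ norm $\|\cdot\|_1$.

Along the segment from $\Delta'$ to $\Delta$ we have $\dot\varphi=-2\sum_l{\rm Re}\,{\rm tr}\,g(\Delta-\Delta')$. Replacing $g$ by $g+i/2\omega_l$ shifts $\dot\varphi$ by a constant, and $\|\dot P\|_1$ is at most the standard deviation of $\dot\varphi$. Hence

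$$\|P[\Delta]-P[\Delta']\|_1\le\sqrt2\sum_l\frac{|\Delta(z_l)-\Delta'(z_l)|}{\omega_l}.\tag{9}$$

Differentiating again shows that $\|\ddot P\|_1$ is at most a numerical multiple of the square of this sum.

On the lattice, let $U$ be site-diagonal with ${\rm Im}\,U\le0$, and let $G_U=(z-K-U)^{-1}$. If $G_U^{(i)}$ is the resolvent with the site $i$ removed, then

$$(G_U)_{ii}=(z-U_i-\Delta_i[U])^{-1},\qquad\Delta_i[U]=(KG_U^{(i)}K)_{ii}.\tag{10}$$

Each row of $K$ has norm 1, so $\Delta_i[U]$ is admissible. The DMFT equations in their site-dependent form [16] are

$$\Sigma_i=\Sigma[\Delta_i,P_i],\qquad P_i=P[\Delta_i],\qquad\Delta_i=\Delta_i[\Sigma].\tag{11}$$

By a *uniform solution* $(\Delta_*,\Sigma_*,P_*)$ we mean one which is site-independent and diagonal in spin. This is the theory of ref. [3], with the Weiss field $(z-\Delta_*)^{-1}$ and the density of states of our lattice. The equations map a compact convex set of admissible fields continuously into itself. A uniform solution therefore exists, by the Schauder–Tychonoff theorem at the points $z_l$ and then by Brouwer's theorem at any other $z$.

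Now we turn to the true system. For every spin configuration we define

$$\Delta_i=\Delta_i[V],\qquad P_i=P[\Delta_i],\qquad\Sigma_i=\Sigma[\Delta_i,P_i],\qquad\hat G=G_\Sigma .$$

Only the last of eqs. (11) fails, by the residual $r_i=\Delta_i-\Delta_i[\Sigma]$. Note that $G_{ii}=g_i$, and that $\Delta_i$, $P_i$ and $\Sigma_i$ do not depend on $\vec m_i$.

Since ${\rm Tr}\,V=0$, the product formula for $\cosh$ shows that the fermion weight is proportional to $\prod_l|\det((z_l-h)/\omega_l)|^2$. Moreover, $\det(z-h)$ is $\det g_i^{-1}$ times a factor independent of $\vec m_i$. Therefore $P_i$ is exactly the conditional distribution of $\vec m_i$ given all the other spins.

The dimension enters through one observation. Write $K=\sum_\alpha K_\alpha$, where $K_\alpha$ is the hopping along the axis $\alpha$. Since $\|K_\alpha\|\le2\tau$, deleting $K_\alpha$ changes $G_U$ by at most $2\tau/\eta^2$ in norm, and the resulting resolvent conserves the coordinate $x_\alpha$. Two distinct sites differ in some coordinate, and $v$ changes $x_1$. Thus, for any $U$ and $U'$,

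$$\|(G_U)_{ij}\|\le\frac{2\tau}{\eta^2}\quad(i\ne j),\qquad\|(G_UvG_{U'})_{jj}\|\le\frac{8\tau}{\eta^3}.\tag{12}$$

In the second bound the two energies may differ, provided that both have $|{\rm Im}\,z|=\eta$.

Let ${\rm osc}_jX$ be the largest change in $X$, in norm, that can be caused by changing $\vec m_j$ alone, and let ${\rm osc}\,X=\max_j{\rm osc}_jX$. Mark quantities after such a change by a tilde. For $i\ne j$,

$$\tilde\Delta_i-\Delta_i=\tilde G_{ii}^{-1}\tilde G_{ij}(\tilde V_j-V_j)G_{ji}G_{ii}^{-1}.$$

Equations (6), (12) and (9), followed by the resolvent identity, then give

$${\rm osc}\,\Delta_i,\ {\rm osc}\,\hat G,\ {\rm osc}\,\Delta_i[\Sigma]\le\frac c{D\eta^2},\qquad{\rm osc}\,P_i,\ {\rm osc}\,\Sigma_i\le\frac cD.\tag{13}$$

We next compare $G$ with $\hat G$. The idea of combining a vanishing conditional mean with weak dependence on each spin is taken from Chatterjee's treatment of mean-field spin systems [17].

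Let $e_j$ embed the spinors of the site $j$. The $j$-th row of $G$ is $g_jR_j$, where $R_j=e_j^\dagger+e_j^\dagger KG^{(j)}$ is independent of $\vec m_j$ and $\|R_j\|\le c$. For any spin-dependent matrix $A$, the identity $G-\hat G=\hat G(V-\Sigma)G$ gives

$${\rm Tr}\,A(G-\hat G)=\sum_j{\rm tr}\,(V_j-\Sigma_j)g_jF_j,\qquad F_j=R_jA\hat Ge_j .$$

By (7), $(V_j-\Sigma_j)g_j$ has zero mean given the other spins. Inside the average we may thus subtract from $F_j$ its value at a fixed direction of $\vec m_j$, so that

$$\frac1N\big|\langle{\rm Tr}\,A(G-\hat G)\rangle\big|\le\frac c\eta\max_j{\rm osc}_jF_j.\tag{14}$$

With (13), this implies

$$\frac1N\big|\langle{\rm Tr}\,A(G-\hat G)\rangle\big|\le\frac c{\eta^2}\Big({\rm osc}\,A+\frac{\sup\|A\|}{D\eta}\Big).\tag{15}$$

We make three choices of $A$. First, $\langle G-\hat G\rangle$ is translation invariant, hence diagonal in $k$. Optimizing over constant $A$ of norm 1 gives $N^{-1}\sum_k\|\langle G-\hat G\rangle_k\|\le c/D\eta^3$.

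Second, let $A$ be site-diagonal with $A_i=\hat G_{ii}^{-1}Y_i\mathcal G_i^{-1}$, where $Y_i$ is translation covariant, $\|Y_i\|\le b$ and ${\rm osc}\,Y_i\le b/D\eta$. Then $\|A\|\le cb\eta^2$ and ${\rm osc}\,A\le cb\eta/D$, so the right side of (15) is at most $cb/D\eta$.

The difference $g_i-\mathcal G_i$ has zero conditional mean and norm at most $2J/\eta^2$. Replacing $G_{ii}=g_i$ by $\mathcal G_i$ on the left of (15) therefore also costs at most $cb/D\eta$. Since $\mathcal G_i-\hat G_{ii}=\mathcal G_ir_i\hat G_{ii}$, we obtain $|\langle{\rm tr}\,Y_0r_0\rangle|\le cb/D\eta$. We may take $Y_i$ constant, or $Y_i=r_i^\dagger$ with $b=c/\eta$. Hence

$$|\langle r_0\rangle|\le\frac c{D\eta},\qquad\|r_0\|_2\le\frac c{\sqrt D\,\eta}.\tag{16}$$

Third, the integrand of (3) consists of four terms ${\rm Tr}\,vGvG'$, where $G'=G(z')$ and $|{\rm Im}\,z|=|{\rm Im}\,z'|=\eta$. We write

$${\rm Tr}\,(vGvG'-v\hat Gv\hat G')={\rm Tr}\,(vG'v)(G-\hat G)+{\rm Tr}\,(v\hat Gv)(G'-\hat G').$$

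The second term is covered by (15). For the first we use (14) with $A=vG'v$. When $\vec m_j$ changes, the variation of $\hat G$ changes $F_j$ by at most $c/D$, while that of $G'$ contributes

$$g_j^{-1}(Gv\tilde G')_{jj}\,(\tilde V_j-V_j)\,(G'v\hat G)_{jj}.$$

By (12), this is at most $c\tau^2\le c/D$. This step is a nonperturbative counterpart of Khurana's parity argument [12]. The Fermi factor in (3) is a probability density with exponential tails, so the powers of $\lambda$ can be integrated.

Let $\hat\sigma$ be (3) with $G$ replaced by $\hat G$. We have proved that, **for all $T>0$, $J$, $H$, $\mu$, $D$, $L$ and $0<\eta\le1$,**

$$\frac1N\sum_k\|\langle G-\hat G\rangle_k\|\le\frac cD,\qquad|\sigma(\omega)-\hat\sigma(\omega)|\le\frac{c\,\sigma_0}D.\tag{I}$$

By (16), the local self-energy in $\hat G$ solves the DMFT equations (11) up to a mean-square residual $O(1/D)$. No assumption on the magnetic state has been made.

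Let us now compare $\hat G$ with a uniform medium. Let $P_*$ be any distribution which is symmetric about the $z$ axis. Let $(\Delta_*,\Sigma_*)$ be a uniform solution of the first and third of eqs. (11) for this $P_*$, which exists by Brouwer's theorem. We put

$$\delta=\langle\|P_0-P_*\|_1^2\rangle^{1/2},\qquad X_j=\Delta_j-\Delta_*,\qquad Z_j=\Sigma_j-\Sigma_*,\qquad G_*=G_{\Sigma_*}.$$

For $j\ne0$, let $u_j=(K\hat G^{(0)})_{0j}$ and $u_{*j}=(G_*^{(0)}K)_{j0}$. Write $\Gamma_j=\eta-{\rm Im}\,\Sigma_j$ and $\hat B=\eta-{\rm Im}\,\Delta_0[\Sigma]$, and define $\Gamma_*$ and $B_*$ likewise. The resolvent identity gives

$$\hat X\equiv X_0-r_0=\sum_ju_jZ_ju_{*j},\qquad\sum_ju_j\Gamma_ju_j^\dagger=\hat B-\eta,\qquad\sum_ju_{*j}^\dagger\Gamma_*u_{*j}=B_*-\eta .\tag{17}$$

We use these Ward identities to obtain stability, in the spirit of the contraction argument for matrix self-consistency equations [18]. The tool is the matrix Schwarz inequality: if $\sum p_jp_j^\dagger\le B$, then $(\sum p_jq_j)^\dagger B^{-1}(\sum p_jq_j)\le\sum q_j^\dagger q_j$.

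Take $\eta\le1$, so that all the matrices $B$ and $\Gamma$ lie between $\eta$ and $c$. Let $y$ be the least number with $\langle\hat X^\dagger\hat B^{-1}\hat X\rangle\le yB_*$. Put $\Sigma'=\Sigma[\Delta_0[\Sigma],P_*]$, $Z'=\Sigma'-\Sigma_*$ and $\Gamma'=\eta-{\rm Im}\,\Sigma'$. Equations (7) and (8) give

$$\langle Z'^\dagger\Gamma'^{-1}Z'\rangle\le y\,\langle\tilde w_*^\dagger B_*\tilde w_*\rangle_{P_*}\le y\Gamma_*,$$

and in particular $\|Z'\|_2^2\le cy$.

We also have $|\Sigma_0-\Sigma'|\le cs$, where $s=|r_0|+\|P_0-P_*\|_1$. Since $|Z'|\le c$, the matrices $Z_0^\dagger\Gamma_0^{-1}Z_0$ and $Z'^\dagger\Gamma'^{-1}Z'$ differ by at most $c(s|Z'|+s^2)$. With $\bar s=\langle s^2\rangle^{1/2}$, translation invariance gives

$$\langle Z_j^\dagger\Gamma_j^{-1}Z_j\rangle\le(y+c\bar s\sqrt y+c\bar s^2)\,\Gamma_*\qquad\text{for all }j.$$

Now we apply the Schwarz inequality to (17). As $B_*\le\eta+1/\eta$, we have $B_*-\eta\le B_*/(1+\eta^2)$. Therefore $(1+\eta^2)y\le y+c\bar s\sqrt y+c\bar s^2$, which means $y\le c\bar s^2$. Hence

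$$\|X_0\|_2+\|Z_0\|_2\le c\,(\|r_0\|_2+\delta).\tag{18}$$

Let $\sigma_*$ be (3) evaluated with $G_*$. We insert $\hat G-G_*=\hat GZG_*$ into (I), and use (16), (18) and $\langle{\rm Tr}\,Z^\dagger Z\rangle=N\|Z_0\|_2^2$. Thus, **at every temperature and for $0<\eta\le1$,**

$$\frac1N\sum_k\|\langle G\rangle_k-G_{*k}\|+\frac{|\sigma(\omega)-\sigma_*(\omega)|}{\sigma_0}\le c\,\big(\delta+D^{-1/2}\big).\tag{II}$$

For the choice $P_*=\langle P_0\rangle$, Pinsker's inequality bounds $\delta^2$ by twice the mutual information between one spin and all the others.

It remains to control $\delta$. From here on $(\Delta_*,\Sigma_*,P_*)$ solves all three of eqs. (11). We shall show that there is a numerical constant $C_0$ such that, for $T\ge\min(t,C_0J)$,

$$\delta\le c\varrho,\qquad\|X_0(z_l)\|_2\le c\Big(\|r_0(z_l)\|_2+\frac\varrho{\omega_l}\Big),\qquad\varrho\equiv\sum_l\frac{\|r_0(z_l)\|_2}{\omega_l}.\tag{19}$$

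We work at $z=z_l$ and put $\theta=1/\omega_l^2$. Let $p=(p_j)$ be a random row, let $q=(q_j)$ be a non-random column of diagonal matrices, and let $Y_j$ be translation covariant. Then $|\sum p_jY_jq_j|^2\le\|p\|^2\sum|Y_jq_j|^2$, so that

$$\Big\|\sum_jp_jY_jq_j\Big\|_2\le\sup\|p\|\;\|q\|\;\|Y_0\|_2.\tag{20}$$

Consider first $T\ge t$. To reach strong coupling we need a bound which does not contain $J$, namely

$$\|(u_j\mathcal G_j^{-1})_j\|,\ \|(\mathcal G_*^{-1}u_{*j})_j\|\le\gamma\equiv1+2\theta+\sqrt{2\theta(1+\theta)}.\tag{21}$$

To prove it, take any $U$ and a unit spinor $\xi$. Set $\psi_0=\xi$, and $\psi_j=(G_U^{(0)}K)_{j0}\xi$ for $j\ne0$. Then $\|\psi\|^2\le1+\theta$, and $(z-U_j)\psi_j=(K\psi)_j$ for $j\ne0$.

Let $Q_\alpha$ project on the sites with $x_\alpha\ne0$, and put $Q=\sum_\alpha Q_\alpha$ and $K_\alpha^+=Q_\alpha K_\alpha(1-Q_\alpha)$. The operator $K_\alpha^+$ raises $Q$ by one, and $K_\alpha^{+\dagger}K_\alpha^+=2\tau^2(1-Q_\alpha)$. From $Q_\alpha(z-K-U)Q_\alpha\psi=K_\alpha^+\psi$ we get

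$$\|Q_\alpha\psi\|\le\tau\sqrt{2\theta}\,\|\psi\|,\qquad\psi^\dagger Q\psi\le\theta\|\psi\|^2 .$$

Now decompose $K=\sum_\alpha K_\alpha Q_\alpha+\sum_\alpha K_\alpha^+$. The first sum, applied to $\psi$, has norm at most $2\tau\sum_\alpha\|Q_\alpha\psi\|\le\sqrt{2\theta}\,\|\psi\|$. In the second sum, at most $Q(x)$ terms are nonzero at a site $x$, so

$$\Big\|\sum_\alpha K_\alpha^+\psi\Big\|^2\le\sum_\alpha(K_\alpha^+\psi)^\dagger Q\,K_\alpha^+\psi\le\psi^\dagger(Q+1)\psi\le(1+\theta)\|\psi\|^2 .$$

Thus $\|K\psi\|\le\gamma-\theta$. In $\mathcal G_j^{-1}=z-\Sigma_j-\Delta_j$, the term $\Delta_j$ adds at most $\theta$. This proves (21) for the column, and the row follows by taking adjoints.

From (4) and (6) we have

$$Z_j=-X_j+\mathcal G_j^{-1}(\mathcal G_j-\mathcal G_*)\mathcal G_*^{-1},\qquad|\mathcal G_j-\mathcal G_*|\le\theta|X_j|+\frac{\|P_j-P_*\|_1}{\sqrt2\,\omega_l}.$$

We substitute this into (17), and use (20), (21) and $\|u\|,\|u_*\|\le\sqrt\theta$:

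$$\|X_0\|_2\le\|r_0\|_2+\theta(1+\gamma^2)\|X_0\|_2+\frac{\gamma^2\delta}{\sqrt2\,\omega_l}.$$

For $T\ge1$ we have $\theta<0.102$, $\gamma^2<2.83$ and $1-\theta(1+\gamma^2)>0.6$. Hence $\|X_0\|_2\le2\|r_0\|_2+4.8\,\delta/(\sqrt2\,\omega_l)$. Since $\sum_l\omega_l^{-2}=1/8T^2$, eq. (9) gives $\delta\le2\sqrt2\,\varrho+0.6\,\delta$, and (19) follows.

Next let $J/T$ be small, and write $\lesssim$ for an inequality up to a numerical factor. In terms of the Weiss field $W=(z-\Delta)^{-1}$, which obeys $\|W\|\le1/\omega_l$,

$$\Sigma=\langle V(1-WV)^{-1}\rangle_P\,\langle(1-WV)^{-1}\rangle_P^{-1},\qquad\varphi=\sum_l\log|\det(1-WV)|^2+{\rm const}.$$

It follows that

$$\|\Sigma\|\lesssim J,\qquad\|Z_0\|_2\lesssim J^2\|W_0-W_*\|_2+J\delta,\qquad\delta\lesssim J\sum_l\|W_0-W_*\|_2 .$$

On the other hand, $W^{-1}=\mathcal G^{-1}+\Sigma$ and the resolvent identity give

$$W_0-W_*=(1-W_0\Sigma_0)(\mathcal G_0-\mathcal G_*)(1-\Sigma_*W_*)-W_0Z_0W_*,$$

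$$\mathcal G_0-\mathcal G_*=\mathcal G_0r_0\hat G_{00}+\sum_j\hat G_{0j}Z_j(G_*)_{j0}.$$

By (20), $\|W_0-W_*\|_2\lesssim\theta(\|r_0\|_2+\|Z_0\|_2)$. As $J^2\theta$ is small, we find $\|Z_0\|_2\lesssim\|r_0\|_2+J\delta$ and $\delta\lesssim\varrho+(J/T)^2\delta$. For $T\ge C_0J$ with $C_0$ large enough, the last term can be absorbed. Together with $\|X_0\|_2\le\|r_0\|_2+\theta\|Z_0\|_2$, this proves (19).

The proofs of (18) and (19) apply to any admissible fields $\Delta_i$ with a translation-invariant distribution, if $P_i$ and $\Sigma_i$ are given by the first two of eqs. (11). Applied to a second uniform solution, for which $r=0$, they show that the uniform solution is unique. Applied to the true system, with (16), they give

$$\delta\le cD^{-1/2},\qquad\|X_0\|_2\le cD^{-1/2}/\eta,$$

both at the points $z_l$ and for $\eta\le1$.

A further application improves the rate. Consider the non-random field $\bar\Delta=\langle\Delta_0\rangle$, with $\bar P=P[\bar\Delta]$ and $\bar\Sigma=\Sigma[\bar\Delta,\bar P]$. In the Taylor expansion about $\bar\Delta$, the linear terms average to zero. The derivative bounds given around (9) then yield

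$$\|\langle P_0\rangle-\bar P\|_1+|\langle\Sigma_0\rangle-\bar\Sigma|+\|\Sigma_0-\bar\Sigma\|_2^2\le c/D .$$

For any non-random $U$ we have

$$G_\Sigma=G_U+G_U(\Sigma-U)G_U+G_U(\Sigma-U)G_\Sigma(\Sigma-U)G_U,\tag{22}$$

and the same holds with the site 0 removed. The choice $U=\bar\Sigma$ gives $|\langle\Delta_0[\Sigma]\rangle-\Delta_0[\bar\Sigma]|\le c/D\eta^2$. By the first bound in (16), the residual $\bar\Delta-\Delta_0[\bar\Sigma]$ is therefore at most $c/D\eta$. Equations (18) and (19), applied to $\bar\Delta$, show that $\bar P-P_*$ and $\bar\Sigma-\Sigma_*$ are at most $c/D$. Consequently

$$\|\langle P_0\rangle-P_*\|_1+|\langle Z_0\rangle|+\|Z_0\|_2^2\le c/D .$$

Finally we insert (22) with $U=\Sigma_*$ into $\langle\hat G\rangle$ and $\hat\sigma$. The terms linear in $Z$ contain only $\langle Z_0\rangle$, and all the others are bounded by $c\|Z_0\|_2^2$. The magnetization $M=\langle m_0^z\rangle$ is a moment of $\langle P_0\rangle$. The filling is $n=1+2T\sum_l{\rm Re}\,{\rm tr}\langle G_{00}(z_l)\rangle$, where the error of each term is at most $c/D\omega_l^2$.

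Combining these estimates with (I), we conclude that **for $T\ge\min(t,C_0J)$ the uniform solution is unique, and for all $H$, $\mu$, $D$, $L$ and $0<\eta\le1$,**

$$\frac1N\sum_k\|\langle G\rangle_k-G_{*k}\|+\frac{|\sigma(\omega)-\sigma_*(\omega)|}{\sigma_0}+|M-M_*|+|n-n_*|\le\frac cD.\tag{III}$$

Let us now discuss the magnetoresistance. Let $\varepsilon_k$ be the band energy. Since $\|\Sigma_*\|\le c$, the spectral function of $G_{*k}$ is at least $1/[c(1+\varepsilon_k^2)]$. The weights $v_k^2/2N$ sum to one, and give $\varepsilon_k^2$ a mean of at most 2. Jensen's inequality then yields $\sigma_*(0)\ge\sigma_0/c$. Thus (III) is also a bound on the relative error. The entire curve of $\rho/\rho_0$ against $M$, up to saturation, agrees with that of the uniform solution within $O(1/D)$.

The coefficient $C$ of the uniform solution can be calculated for any $J$. We drop the asterisks, and put $a_\sigma=z-\Delta_\sigma$ for $\sigma=\pm1$. Then $\det g^{-1}=a_\uparrow a_\downarrow-J^2+Jm^z(a_\downarrow-a_\uparrow)$, and (4) becomes

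$$\Sigma_\sigma=-\sigma J\tilde m+\frac{J^2(1-\tilde m^2)}{a_{-\sigma}-\sigma J\tilde m},\qquad\tilde m=\frac{\langle m^z\det g\rangle_P}{\langle\det g\rangle_P}.\tag{23}$$

The lattice enters through $\Delta_\sigma=\Phi(z-\Sigma_\sigma)$, where $\Phi(\zeta)=\zeta-[N^{-1}\sum_k(\zeta-\varepsilon_k)^{-1}]^{-1}$.

In the isotropic state at $H=0$, we have $\Sigma=J^2/a$ and $a=z-\Phi(z-\Sigma)$. Put $\kappa=J^2/a^2$, and expand $\Sigma_\sigma=\Sigma+\sigma M\Sigma_1+M^2\Sigma_2+\cdots$. Since $\langle(m^z)^2\rangle_P=1/3+O(M^2)$, we have $\tilde m=\nu M+O(M^3)$ with

$$\nu=1+\frac{2J\Phi'\Sigma_1}{3(a^2-J^2)}.$$

The first and second orders of (23) read

$$\Sigma_1=-J\nu+\kappa(J\nu+\Phi'\Sigma_1),\qquad\Sigma_2=\frac{\kappa(J\nu+\Phi'\Sigma_1)^2-J^2\nu^2}{a}+\kappa\Big(\frac{\Phi''\Sigma_1^2}2-\Phi'\Sigma_2\Big).$$

Their solution is

$$\Sigma_1=-\frac{J(1-\kappa)}{1-\kappa\Phi'/3},\qquad\Sigma_2=\frac{J^2(1-\kappa)}{(1+\kappa\Phi')(1-\kappa\Phi'/3)^2}\Big[\frac{\kappa(1-\kappa)\Phi''}2-\frac{1-\kappa\Phi'^2}a\Big].\tag{24}$$

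The denominators do not vanish, because $|\kappa|=(\Gamma-\eta)/B$ and $|\Phi'|\le(B-\eta)/\Gamma$. The term $\Sigma_1$ is the familiar linear response which determines $T_{\rm c}$ [5,19], while $\Sigma_2$ is needed for the resistivity.

With $G_k=(z-\varepsilon_k-\Sigma)^{-1}$, define $G_k^{(1)}=\Sigma_1G_k^2$ and $G_k^{(2)}=\Sigma_2G_k^2+\Sigma_1^2G_k^3$. At fixed $\mu$, the coefficients of $M^2$ in the dc conductivity and in the filling are

$$\sigma_2=\frac{2\sigma_0}{\pi^2N}\sum_kv_k^2\int dE\,(-f')\Big[({\rm Im}\,G_k^{(1)})^2+2\,{\rm Im}\,G_k\,{\rm Im}\,G_k^{(2)}\Big],\qquad n_2=\frac{4T}N\sum_{k,l}{\rm Re}\,G_k^{(2)}(z_l).$$

Shifting $\mu$ to keep the filling fixed, we obtain eq. (1) with

$$C=\frac1{\sigma_{\rm dc}}\Big(\sigma_2-n_2\,\frac{\partial_\mu\sigma_{\rm dc}}{\partial_\mu n}\Big),\tag{25}$$

where $\sigma_{\rm dc}$ and $n$ are the zero-field values. The Lorentzian band of refs. [3,4] is the special case $\Phi'=\Phi''=0$. For other bands, $C$ has previously been extracted from numerical solutions in a polarized state [7,8].

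The scope of these results should be stated. The spins are classical, and the broadening is finite. Since $c$ grows only as a power of $1/\eta$, we may let $\eta$ vanish as a small power of $1/D$, but we have no result for $\eta\to0$ at fixed $D$. The constants are too large to certify a numerical accuracy at $D=3$. We have not shown that the error in (III) can be differentiated in $M$, so (25) is established for the true system only through the curve at $M^2\gg1/D$.

At weak coupling, (III) includes the degenerate region $T\ll t$. At $J\gg t$ it requires $T\ge t$, which is well above $T_{\rm c}$. Closer to $T_{\rm c}$, eq. (I) holds unconditionally and (II) reduces the question to the size of $\delta$, but we have not proved that $\delta$ is small there. Some restriction is to be expected, since the model shows antiferromagnetism and phase separation at low temperature [20].

In summary, the $D=\infty$ treatment of the classical-spin KLM has been turned into an approximation with proved error bounds on finite-dimensional lattices. Nonlocal self-energy and vertex corrections to the averaged Green's function and conductivity are $O(1/D)$ in every thermal state. For $T\ge\min(t,C_0J)$, the uniform solution gives the magnetoresistance curve to this accuracy, and its coefficient $C$ follows from the zero-field Green's function through eqs. (24) and (25).
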